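\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Normal}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A pathwise proof of the diffusion limit for the\\ Langevin algorithm in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Metropolis-adjusted Langevin algorithm (MALA) samples a measure by accepting or rejecting Euler steps of a Langevin diffusion. Pillai, Stuart and Thi\'ery proved that, for $N$-dimensional approximations of a target having a density with respect to a Gaussian measure on a Hilbert space, the stationary chain with step size of order $N^{-1/3}$ converges to an infinite dimensional diffusion. We give a short, self-contained proof of their theorem, with the same hypotheses and in the same topology. The chain is built from the Brownian motion that drives the limit, in such a way that nearly every accept--reject decision is known before the corresponding Brownian increment is read. MALA then becomes an Euler scheme on a random time grid, perturbed by errors whose norms sum to $\OO(N^{-1/6})$ in mean. Gronwall's inequality and the law of large numbers for coin tosses finish the proof. No tightness argument or martingale invariance principle is used, and neither the drift nor the covariance of the chain is computed.
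\end{abstract}

\section{Introduction}

The cost of sampling a distribution $\pi^N$ on $\RR^N$ by a local Metropolis--Hastings method depends on how fast the step size must shrink as $N$ grows. Diffusion limits quantify this. If the stationary chain, accelerated by a power of $N$, converges to a diffusion, then that power counts the steps needed to explore the target, and the speed of the diffusion can be optimized over the tuning parameter. For i.i.d.\ product targets, Roberts, Gelman and Gilks~\cite{RGG97} obtained in this way $\OO(N)$ steps and the acceptance rate $0.234$ for the Random Walk Metropolis algorithm (RWM). Roberts and Rosenthal~\cite{RR98} obtained $\OO(N^{1/3})$ and $0.574$ for the Metropolis-adjusted Langevin algorithm (MALA).

Targets met in Bayesian inverse problems~\cite{Stu10} are seldom products. They typically approximate a measure $\pi$ on a Hilbert space of the form
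\begin{equation}\label{eq:target}
\frac{d\pi}{d\pi_0}(x)\propto\exp(-\Psi(x)),\qquad \pi_0=\Normal(0,\C).
\end{equation}
For such measures a Hilbert space valued diffusion limit was proved by Mattingly, Pillai and Stuart~\cite{MPS12} for RWM, and by Pillai, Stuart and Thi\'ery~\cite{PST12} for MALA. The central difficulty is that the accept--reject decision depends on the noise that moves the chain. In~\cite{PST12} this is handled by splitting the chain into a drift and a martingale. The drift and the conditional covariance operator are estimated coordinate by coordinate, a Hilbert space martingale invariance principle~\cite{Ber86} is applied, and the limiting noise is shown to be independent of the initial state. The continuity of the It\^o map then gives the result.

Later work on nonstationary~\cite{KOS18}, irreversible~\cite{OPS20} and proximal~\cite{Pil24} versions of MALA follows the same scheme. Other methods have been developed for neighbouring problems. Dirichlet forms give scaling limits for RWM~\cite{ZBK17,Nin22}. Dobson, Sanz-Serna and Zygalakis~\cite{DSZ26} use the symmetry of the Metropolis--Hastings ratio to find limiting acceptance rates and squared jumping distances for product targets. We know of no proof of the theorem of~\cite{PST12} that avoids the drift--martingale analysis.

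The contribution of this paper is such a proof. Up to a small error, the decision sees the $N$-dimensional noise through only two real numbers. We draw these two numbers first, and take the rest of the noise from the next unused increment of a fixed Brownian motion. The resulting chain is exactly MALA, and its distance from the limiting diffusion is controlled by the triangle inequality and Gronwall's inequality. The drift estimate, the covariance estimates and the invariance principle of~\cite{PST12} (Lemmas~4.7 and~4.8, Corollary~4.9 and Proposition~4.10 there) are not needed, and no result of~\cite{PST12} or~\cite{MPS12} is assumed.

Several ingredients are borrowed. The observation that $\Psi$ contributes only $\OO(N^{-1/3})$ to the log acceptance ratio comes from~\cite[Lemma~4.4]{PST12}. The comparison of $\pi^N$ with a Gaussian measure, and the pathwise use of additive noise, come from~\cite{MPS12,PST12}. Rotational symmetry of a Gaussian target was exploited in~\cite{CRR05}. Papp and Sherlock~\cite{PS25} synchronize the decisions of two RWM chains by resampling the component of the noise along the gradient. Our coupling is a relative of theirs in which the length of the orthogonal component is resampled too. Reading a noise sequence only at times selected beforehand is Doob's optional skipping~\cite{Doo36}. Finally, Bou-Rabee and Vanden-Eijnden~\cite{BV10} compare MALA pathwise with the Langevin diffusion in fixed dimension, where rejections are rare. Here a positive fraction of the proposals is rejected, and the random time grid accounts for them.

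Section~\ref{sec:main} gives the setting and the theorem. Section~\ref{sec:proof} constructs the coupling and derives the theorem from estimates that are established in Section~\ref{sec:key}. Section~\ref{sec:concl} comments on the scope of the method.

\section{Main theorem}\label{sec:main}

The setting is that of~\cite{PST12}. We describe in turn the reference measure, the target, its approximation and the algorithm, and then state the result. The tuning parameter $\ell>0$ and the time horizon $T>0$ are fixed. We write $a\lesssim b$ if $a\le Kb$ for a constant $K$ that depends only on $\C$, $\Psi$, $s$, $\ell$ and $T$.

\subsection{Gaussian reference measure}

Let $(\h,\langle\cdot,\cdot\rangle,\|\cdot\|)$ be a real separable Hilbert space with orthonormal basis $\{\varphi_j\}_{j\ge1}$, and let $\C\varphi_j=\lambda_j^2\varphi_j$ with $\lambda_j>0$. Under $\pi_0=\Normal(0,\C)$ the coordinates $x_j=\langle x,\varphi_j\rangle$ are independent with laws $\Normal(0,\lambda_j^2)$. For $r\in\RR$, the Hilbert space $\h^r$ has norm $\|x\|_r^2=\sum_j j^{2r}x_j^2$. Its dual is identified with $\h^{-r}$ through $\langle\cdot,\cdot\rangle$. A Brownian motion with covariance $\C$ is a process $W(t)=\sum_j\lambda_jB_j(t)\varphi_j$, where the $B_j$ are independent standard real Brownian motions.

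\subsection{Change of measure}

The target $\pi$ is given by~\eqref{eq:target}, under the hypotheses of~\cite[Assumption~2.1]{PST12}.

\begin{assumption}\label{ass}
There are $\kappa>1/2$ and $s\in[0,\kappa-1/2)$ such that:
\begin{enumerate}
\item[(1)] $j^{\kappa}\lambda_j$ is bounded above and away from zero;
\item[(2)] $\Psi:\h^s\to\RR$ is twice differentiable and, for some constants $M_i$ and all $x\in\h^s$,
\begin{gather*}
M_1\le\Psi(x)\le M_2(1+\|x\|_s^2),\qquad \|\nabla\Psi(x)\|_{-s}\le M_3(1+\|x\|_s),\\
\|\partial^2\Psi(x)\|_{\mathcal L(\h^s,\h^{-s})}\le M_4 .
\end{gather*}
\end{enumerate}
\end{assumption}

By (1),
\begin{equation}\label{eq:trace}
\Lambda^2:=\sum_{j\ge1}j^{2s}\lambda_j^2<\infty .
\end{equation}
Hence $\pi_0(\h^s)=1$, and $W$ has continuous paths in $\h^s$~\cite[Chapter~4]{DZ92}. Since $j^s\lambda_j\le\Lambda$, the operator $\C^{1/2}$ is bounded from $\h^{-s}$ to $\h$ and from $\h$ to $\h^s$. By (2), $\nabla\Psi:\h^s\to\h^{-s}$ is $M_4$-Lipschitz. It follows that
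\[
\mu(x)=-\bigl(x+\C\nabla\Psi(x)\bigr)
\]
is Lipschitz on $\h^s$. We denote its Lipschitz constant by $L$.

\subsection{Finite dimensional approximation}

Let $P^N$ be the orthogonal projection onto $X^N=\operatorname{span}\{\varphi_1,\dots,\varphi_N\}$; it is a contraction in every $\h^r$. We regard $X^N$ as a Euclidean space with the norm $\|\cdot\|$. Standard Gaussian vectors, unit vectors and orthogonal maps in $X^N$ always refer to this norm. The operator $\C$ maps $X^N$ bijectively onto itself. Let $\pi_0^N$ be the image of $\pi_0$ under $P^N$, and define the probability measure $\pi^N(dx)\propto e^{-\Psi(x)}\pi_0^N(dx)$ on $X^N$. Its Lebesgue density is
\[
\pi^N(x)\propto\exp\bigl(-\tfrac12\|\C^{-1/2}x\|^2-\Psi(x)\bigr).
\]

\subsection{The algorithm}

Set $\Delta t=N^{-1/3}$ and $\delta=\ell\Delta t$. From $x\in X^N$, MALA draws a standard Gaussian vector $\xi\in X^N$ and proposes
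\begin{equation}\label{eq:proposal}
y=x+\delta P^N\mu(x)+\sqrt{2\delta}\,\C^{1/2}\xi .
\end{equation}
(On $X^N$, the map $P^N\mu$ is the drift called $\mu^N$ in~\cite{PST12}.) The proposal density and the log acceptance ratio are
\[
T^N(x,y)\propto\exp\Bigl(-\frac{\|\C^{-1/2}(y-x-\delta P^N\mu(x))\|^2}{4\delta}\Bigr),\qquad
Q^N(x,\xi)=\log\frac{\pi^N(y)T^N(y,x)}{\pi^N(x)T^N(x,y)} .
\]
The chain $x^k=x^{k,N}$ evolves by
\begin{equation}\label{eq:mala}
x^{k+1}=x^k+\gamma^k(y^k-x^k),\qquad \gamma^k=\one\{U^k<\exp Q^N(x^k,\xi^k)\},
\end{equation}
where $y^k$ is the proposal formed from $(x^k,\xi^k)$. Given $x^0,\dots,x^k$, the vector $\xi^k$ is standard Gaussian, and $U^k$ is uniform on $(0,1)$ and independent of $\xi^k$. By detailed balance, the chain preserves $\pi^N$. We write $z^N$ for the continuous path that equals $x^k$ at time $k\Delta t$ and is linear between these times.

\subsection{Statement of main theorem}

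With $G\sim\Normal(-\ell^3/4,\ell^3/2)$, define
\[
\alpha(\ell)=\EE[1\wedge e^{G}],\qquad h(\ell)=\ell\,\alpha(\ell).
\]

\begin{theorem}[Pillai, Stuart and Thi\'ery~\cite{PST12}]\label{thm:main}
Suppose that Assumption~\ref{ass} holds and that $x^{0,N}\sim\pi^N$. As $N\to\infty$, the process $z^N$ converges weakly in $C([0,T],\h^s)$ to the solution of
\begin{equation}\label{eq:spde}
dz=-h(\ell)\bigl(z+\C\nabla\Psi(z)\bigr)\,dt+\sqrt{2h(\ell)}\,dW,\qquad z(0)\sim\pi,
\end{equation}
where $W$ is a Brownian motion with covariance $\C$, independent of $z(0)$. The mean acceptance probability converges to $\alpha(\ell)$.
\end{theorem}

Thus one unit of diffusion time costs $N^{1/3}$ steps, and $\ell$ should maximize $h$. Let $\Phi$ be the standard normal distribution function and $a=(\ell/2)^{3/2}$. A Gaussian integral gives $\alpha(\ell)=2\Phi(-a)$, so that $h(\ell)=4a^{2/3}\Phi(-a)$. This is the function optimized in~\cite{RR98}. Its maximum lies at $a\approx0.562$, where $\alpha(\ell)\approx0.574$.

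\begin{remark}
The proof uses only that $\lambda_j>0$, that~\eqref{eq:trace} holds, and that $\Psi$ is bounded below with a Lipschitz derivative $\nabla\Psi:\h^s\to\h^{-s}$.
\end{remark}

\section{Proof of main theorem}\label{sec:proof}

Section~\ref{ssec:strategy} explains the idea and Section~\ref{ssec:coupling} gives the construction. Section~\ref{ssec:general} treats perturbed Euler schemes on random grids, and Section~\ref{ssec:end} applies this to MALA. From now on $N\ge2$, $h=h(\ell)$ and
\[
n=\lceil T/\Delta t\rceil,\qquad S=\ell(T+1),\qquad\text{so that } n\delta\le S\text{ and }hT\le S.
\]

\subsection{Proof strategy}\label{ssec:strategy}

Put $u=\C^{-1/2}x$ and $e=u/\|u\|$. Write the noise in cylindrical coordinates about the axis $e$:
\begin{equation}\label{eq:cyl}
\xi=\zeta e+\rho\,\theta,\qquad \zeta\in\RR,\quad\rho\ge0,\quad\|\theta\|=1,\quad\langle\theta,e\rangle=0 .
\end{equation}
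Lemma~\ref{lem:Q} shows that, up to an error of order $\delta$, the ratio $Q^N(x,\xi)$ equals
\begin{equation}\label{eq:q}
\begin{aligned}
q^N(x,\zeta,\rho)&:=\frac\delta4\Bigl(\|u\|^2-\bigl\|(1-\delta)u+\sqrt{2\delta}\,\xi\bigr\|^2\Bigr)\\
&\phantom{:}=\frac{\delta^2}{2}\bigl(\|u\|^2-\zeta^2-\rho^2\bigr)-\frac{\delta^3}{4}\|u\|^2-(1-\delta)\sqrt{\frac{\delta^3}{2}}\,\|u\|\,\zeta ,
\end{aligned}
\end{equation}
which does not involve $\theta$. On the other hand, Lemma~\ref{lem:noise} shows that resampling $(\zeta,\rho)$ changes $\C^{1/2}\xi$ by only $\OO(N^{-1/2})$ in $\h^s$. In short, $(\zeta,\rho)$ makes the decision and $\theta$ makes the move.

A step has size $\sqrt\delta$, so these two approximations cost $\OO(\delta^{3/2})$ and $\OO(\sqrt{\delta/N})$ per step. Both costs can simply be added over the $\OO(1/\delta)$ steps. It matters here that $\rho$ is kept in~\eqref{eq:q}. Using the Gaussian limit of $q^N$ instead would alter a fraction of order $\sqrt\delta$ of the decisions, and the sum of the errors would be of order one. That limit is used only to count the accepted steps.

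\subsection{The coupling}\label{ssec:coupling}

Lemma~\ref{lem:meas} shows that $\pi^N$ converges weakly to $\pi$ on the separable space $\h^s$. By Skorokhod's representation theorem~\cite[Theorem~6.7]{Bil99}, there are then $x^{0,N}\sim\pi^N$ and $z^0\sim\pi$ on one probability space with $\|x^{0,N}-z^0\|_s\to0$ almost surely. Let $W$ be a Brownian motion with covariance $\C$, independent of these variables. Since $\mu$ is Lipschitz, Picard iteration gives a unique continuous $\h^s$-valued solution of
\begin{equation}\label{eq:Z}
Z(t)=z^0+\int_0^t\mu(Z(t'))\,dt'+\sqrt2\,W(t).
\end{equation}
The process $Z(ht)$ solves~\eqref{eq:spde}, driven by the Brownian motion $h^{-1/2}W(ht)$.

Fix $N$. Take \emph{auxiliary variables} $\zeta^k,\rho^k,U^k,\tilde\eta^k$, $k\ge0$, independent of each other and of everything above, with
\[
\zeta^k\sim\Normal(0,1),\qquad \rho^k\ge0,\ \ (\rho^k)^2\sim\chi^2_{N-1},\qquad U^k\sim\mathrm{Uniform}(0,1),
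\]
and $\tilde\eta^k$ standard Gaussian in $X^N$. Start from $x^0=x^{0,N}$ and $\tau_0=0$. Step $k$ passes from $(x^k,\tau_k)$ to $(x^{k+1},\tau_{k+1})$ as follows.

\begin{enumerate}
\item[(a)] \emph{Predict the decision and advance the clock.} Set
\[
\beta^k=\one\{U^k<\exp q^N(x^k,\zeta^k,\rho^k)\},\qquad \tau_{k+1}=\tau_k+\delta\beta^k .
\]
\item[(b)] \emph{Read the noise.} Set
\[
\eta^k=\begin{cases}\delta^{-1/2}\,\C^{-1/2}P^N\bigl(W(\tau_k+\delta)-W(\tau_k)\bigr)&\text{if }\beta^k=1,\\ \tilde\eta^k&\text{if }\beta^k=0.\end{cases}
\]
\item[(c)] \emph{Make a MALA step.} Let $e^k$ and $\theta^k$ be the unit vectors in the directions of $\C^{-1/2}x^k$ and $\eta^k-\langle\eta^k,e^k\rangle e^k$. Set $\xi^k=\zeta^ke^k+\rho^k\theta^k$, and define $x^{k+1}$ by~\eqref{eq:mala}.
\end{enumerate}

Note that (c) uses the true decision $\gamma^k$. The prediction $\beta^k$ only selects the source of the noise.

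\begin{lemma}[The construction is exact]\label{lem:exact}
For each $k$, the vector $\eta^k$ is standard Gaussian, and $(x^0,\dots,x^k)$, $\zeta^k$, $\rho^k$, $U^k$, $\eta^k$ are independent. The sequence $\{x^k\}$ is the MALA chain started from $\pi^N$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. Suppose that $(x^0,\dots,x^k)$ has the law of the MALA chain. Then $x^k\sim\pi^N$, so $e^k$ is defined almost surely. The variables $\zeta^k,\rho^k,U^k$ are unused before step $k$, so they are independent of $(x^0,\dots,x^k)$.

Let $V=(x^0,\dots,x^k,\zeta^k,\rho^k,U^k)$. For an integer $m\ge0$, let $\mathcal G_m$ be generated by $x^0$, by $W$ restricted to $[0,m\delta]$, and by all auxiliary variables except $\tilde\eta^k$. Each step $j$ fixes $\tau_{j+1}$ first, and then reads $W$ only on $[\tau_j,\tau_{j+1}]$. Hence, for $b\in\{0,1\}$ and any Borel set $A$,
\[
\{\tau_k=m\delta,\ \beta^k=b,\ V\in A\}\in\mathcal G_m .
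\]
On this event $\eta^k$ is the normalized increment of $W$ over $[m\delta,(m+1)\delta]$ if $b=1$, and is $\tilde\eta^k$ if $b=0$. Each of these two vectors is standard Gaussian and independent of $\mathcal G_m$. Summing over $m$ and $b$ shows that $\eta^k$ is standard Gaussian and independent of $V$.

Consequently, given $x^0,\dots,x^k$, the vector $\theta^k$ is defined almost surely, is uniform on the unit sphere of the hyperplane orthogonal to $e^k$, and is independent of $(\zeta^k,\rho^k,U^k)$. Thus $\rho^k\theta^k$ is a standard Gaussian vector of that hyperplane, and $\xi^k$ is standard Gaussian in $X^N$ and independent of $U^k$. So step $k$ is a MALA transition.
\end{proof}

By (a) and (b), $\beta^k\sqrt\delta\,\C^{1/2}\eta^k=P^N(W(\tau_{k+1})-W(\tau_k))$ for both values of $\beta^k$. Equations~\eqref{eq:proposal} and~\eqref{eq:mala} therefore give
\begin{equation}\label{eq:euler}
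x^{k+1}=x^k+(\tau_{k+1}-\tau_k)P^N\mu(x^k)+\sqrt2\,P^N\bigl(W(\tau_{k+1})-W(\tau_k)\bigr)+r^k ,
\end{equation}
with remainder
\begin{equation}\label{eq:r}
r^k=(\gamma^k-\beta^k)(y^k-x^k)+\beta^k\sqrt{2\delta}\,\C^{1/2}(\xi^k-\eta^k).
\end{equation}
Apart from $r^k$, this is the projected Euler scheme for~\eqref{eq:Z} on the grid $\{\tau_k\}$.

\subsection{General diffusion approximation}\label{ssec:general}

The next result is proved path by path, so the grid may depend on $W$ in any way.

\begin{prop}[Euler schemes on a random grid]\label{prop:euler}
Let $Z$ solve~\eqref{eq:Z}. For each $N$, let $x^k\in X^N$ satisfy~\eqref{eq:euler}, with $\tau_0=0$ and $0\le\tau_{k+1}-\tau_k\le\delta$. Suppose that the following quantities tend to zero in probability:
\begin{enumerate}
\item[(1)] the initial error $\|x^0-z^0\|_s$;
\item[(2)] the total remainder $\sum_{k<n}\|r^k\|_s$;
\item[(3)] the clock error $\sigma_N=\max_{k\le n}|\tau_k-hk\Delta t|$.
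\end{enumerate}
Then $\sup_{t\le T}\|z^N(t)-Z(ht)\|_s\to0$ in probability.
\end{prop}

\begin{proof}
Let $\omega$ be the modulus of continuity of $Z:[0,S]\to\h^s$, and let $d_k=\|x^k-Z(\tau_k)\|_s$. Sum~\eqref{eq:euler} and subtract the projection of~\eqref{eq:Z} at time $\tau_k$. The Brownian terms cancel, leaving
\[
x^k-P^NZ(\tau_k)=P^N(x^0-z^0)+\sum_{j<k}\int_{\tau_j}^{\tau_{j+1}}P^N\bigl(\mu(x^j)-\mu(Z(t))\bigr)\,dt+\sum_{j<k}r^j .
\]
The $j$th integral has norm at most $L\delta(d_j+\omega(\delta))$. Hence $d_k\le\eps_N+L\delta\sum_{j<k}d_j$ for $k\le n$, where
\[
\eps_N=\|x^0-z^0\|_s+\sum_{j<n}\|r^j\|_s+LS\,\omega(\delta)+\sup_{t\le S}\|Z(t)-P^NZ(t)\|_s .
\]
By induction, $d_k\le(1+L\delta)^k\eps_N\le e^{LS}\eps_N$.

If $t\le T$ lies in $[k\Delta t,(k+1)\Delta t]$ with $k<n$, then $z^N(t)$ is a convex combination of $x^k$ and $x^{k+1}$. Since $h\Delta t\le\delta$, both $\tau_k$ and $\tau_{k+1}$ are within $\sigma_N+\delta$ of $ht$. Therefore
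\[
\sup_{t\le T}\|z^N(t)-Z(ht)\|_s\le e^{LS}\eps_N+\omega(\sigma_N+\delta).
\]
The continuous functions $t\mapsto\|Z(t)-P^NZ(t)\|_s$ decrease to zero as $N\to\infty$, so they converge uniformly on $[0,S]$ by Dini's theorem. Since also $\omega(0+)=0$, hypotheses (1)--(3) show that the right-hand side tends to zero in probability.
\end{proof}

\subsection{Proof of main theorem}\label{ssec:end}

By Lemma~\ref{lem:exact} we may work with the chain of Section~\ref{ssec:coupling}, which satisfies~\eqref{eq:euler}. We check the hypotheses of Proposition~\ref{prop:euler}.
\begin{enumerate}
\item[(1)] The initial states converge almost surely by construction.
\item[(2)] Lemma~\ref{lem:noise} gives $\EE\sum_{k<n}\|r^k\|_s\lesssim nN^{-1/2}\lesssim N^{-1/6}$.
\item[(3)] Lemma~\ref{lem:clock} gives $\sigma_N\to0$ in probability.
\end{enumerate}
Hence $z^N$ converges in $C([0,T],\h^s)$, in probability and therefore weakly, to the solution $Z(h\,\cdot)$ of~\eqref{eq:spde}. The limit of the acceptance probability is part of Lemma~\ref{lem:clock}.\qed

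\section{Key estimates}\label{sec:key}

Sections~\ref{ssec:meas} and~\ref{ssec:Q} do not involve the coupling. Sections~\ref{ssec:noise} and~\ref{ssec:clock} use them to bound the remainder and the clock error. By Lemma~\ref{lem:exact}, the law of $(x^k,\zeta^k,\rho^k,U^k,\eta^k)$ does not depend on $k$, and we drop this index when treating a single step. We shall use that, for $U$ uniform on $(0,1)$ and real $a,b$,
\begin{equation}\label{eq:coin}
\EE\bigl|\one\{U<e^a\}-\one\{U<e^b\}\bigr|=\bigl|1\wedge e^a-1\wedge e^b\bigr|\le1\wedge|a-b| .
\end{equation}

\subsection{A technical lemma}\label{ssec:meas}

\begin{lemma}[Comparison with the Gaussian measure]\label{lem:meas}
The measures $\pi^N$ converge weakly to $\pi$ on $\h^s$, and $\pi^N\le K\pi_0^N$ with $K$ independent of $N$. The fourth moment of $\|x\|_s$ under $\pi_0^N$ and under $\pi^N$ is bounded uniformly in $N$.
\end{lemma}

\begin{proof}
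For bounded continuous $f:\h^s\to\RR$, bounded convergence gives
\[
\int fe^{-\Psi}\,d\pi_0^N=\int f(P^Nx)\,e^{-\Psi(P^Nx)}\,\pi_0(dx)\longrightarrow\int fe^{-\Psi}\,d\pi_0 .
\]
Taking $f=1$ shows that the positive numbers $c_N=\int e^{-\Psi}d\pi_0^N$ have a positive limit. The weak convergence follows, and we may take $K=e^{-M_1}/\inf_Nc_N$. Finally $\int x_i^2x_j^2\,d\pi_0\le3\lambda_i^2\lambda_j^2$, so $\int\|x\|_s^4\,d\pi_0^N\le3\Lambda^4$.
\end{proof}

\subsection{Approximation of $Q^N$}\label{ssec:Q}

The following bound is deterministic.

\begin{lemma}[Removing $\Psi$ from the ratio]\label{lem:Q}
Let $x,\xi\in X^N$ with $x\ne0$. Define $y$ by~\eqref{eq:proposal} and $\zeta,\rho$ by~\eqref{eq:cyl}, and put $R=1+\|x\|_s+\|\C^{1/2}\xi\|_s$. Then
\[
\|y-x\|_s\lesssim\sqrt\delta\,R,\qquad |Q^N(x,\xi)-q^N(x,\zeta,\rho)|\lesssim\delta R^2 .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\mu$ grows at most linearly and $\delta\le\ell$. In particular $\|y\|_s\lesssim R$.

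Put $u=\C^{-1/2}x$, $v=\C^{-1/2}y$ and $g_w=\C^{1/2}P^N\nabla\Psi(w)$. We have $\|g_w\|\lesssim1+\|w\|_s$, and $\langle\C^{-1/2}w',g_w\rangle=\langle w',\nabla\Psi(w)\rangle$ for $w'\in X^N$. Hence
\begin{equation}\label{eq:g}
\|g_w\|^2+|\langle u,g_w\rangle|+|\langle v,g_w\rangle|\lesssim R^2\qquad\text{for }w\in\{x,y\}.
\end{equation}
Since $\C^{-1/2}P^N\mu(x)=-(u+g_x)$, and likewise at $y$, the definition of $Q^N$ reads
\[
Q^N=\frac{\|u\|^2-\|v\|^2}{2}+\Psi(x)-\Psi(y)+\frac{\|v-u+\delta(u+g_x)\|^2-\|u-v+\delta(v+g_y)\|^2}{4\delta}.
\]
Expanding the last two squares cancels the first term and gives
\[
Q^N=\Bigl[\Psi(x)-\Psi(y)+\tfrac12\langle y-x,\nabla\Psi(x)+\nabla\Psi(y)\rangle\Bigr]+\frac\delta4\Bigl(\|u+g_x\|^2-\|v+g_y\|^2\Bigr).
\]
By the mean value theorem and the Lipschitz bound on $\nabla\Psi$, the square bracket is at most $M_4\|y-x\|_s^2\lesssim\delta R^2$ in absolute value. By~\eqref{eq:proposal}, $(1-\delta)u+\sqrt{2\delta}\,\xi=v+\delta g_x$, so that
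\[
q^N=\frac\delta4\Bigl(\|u\|^2-\|v+\delta g_x\|^2\Bigr).
\]
By~\eqref{eq:g}, both $Q^N$ and $q^N$ thus equal $\frac\delta4(\|u\|^2-\|v\|^2)+\OO(\delta R^2)$.
\end{proof}

Along the stationary chain, $x\sim\pi^N$ and $\C^{1/2}\xi\sim\pi_0^N$. Lemma~\ref{lem:meas} then gives $\EE R^4\lesssim1$.

\subsection{Noise approximation}\label{ssec:noise}

\begin{lemma}[One-step error]\label{lem:noise}
For every $k$,
\[
\EE\|\C^{1/2}(\xi^k-\eta^k)\|_s\lesssim N^{-1/2}\qquad\text{and}\qquad \EE\|r^k\|_s\lesssim N^{-1/2}.
\]
\end{lemma}

\begin{proof}
By the definition of $\theta$, we have $\eta=\zeta'e+\rho'\theta$ with $\zeta'=\langle\eta,e\rangle$ and $\rho'=\|\eta-\zeta'e\|$. Thus
\[
\xi-\eta=(\zeta-\zeta')\,e+(\rho-\rho')\,\theta .
\]
This is a function of the independent variables $x,\zeta,\rho,\eta$. By Lemma~\ref{lem:meas}, it suffices to prove the first bound when $x\sim\pi_0^N$. In that case $u$ and $\eta$ are independent standard Gaussian vectors, and their joint law is unchanged when one orthogonal map is applied to both. So each of $e$ and $\theta$ is uniform on the unit sphere of $X^N$, and
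\[
\EE\|\C^{1/2}e\|_s^2=\EE\|\C^{1/2}\theta\|_s^2=\frac1N\sum_{j\le N}j^{2s}\lambda_j^2\le\frac{\Lambda^2}{N}.
\]
The pair $(\zeta',\rho')$ is an independent copy of $(\zeta,\rho)$. Hence $\EE(\zeta-\zeta')^2=2$ and
\[
\EE(\rho-\rho')^2=2\operatorname{Var}(\rho)\le2\,\EE\bigl(\rho-\sqrt{N-1}\bigr)^2\le\frac{2\,\EE\bigl(\rho^2-(N-1)\bigr)^2}{N-1}=4 .
\]
The Cauchy--Schwarz inequality now gives the first bound.

For the second bound, return to $x\sim\pi^N$. The variable $U$ is independent of $(x,\zeta,\rho,\eta)$, so~\eqref{eq:coin} and Lemma~\ref{lem:Q} give
\[
\EE\bigl[|\gamma-\beta|\,\|y-x\|_s\bigr]\le\EE\bigl[|Q^N-q^N|\,\|y-x\|_s\bigr]\lesssim\delta^{3/2}\,\EE R^3\lesssim N^{-1/2}.
\]
This controls the first term of~\eqref{eq:r}, and the first bound controls the second term.
\end{proof}

\subsection{Law of large numbers for the clock}\label{ssec:clock}

\begin{lemma}[Clock]\label{lem:clock}
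As $N\to\infty$, $\sigma_N\to0$ in probability and $\EE\gamma^k\to\alpha(\ell)$.
\end{lemma}

\begin{proof}
Put $G^k=-\ell^3/4-\sqrt{\ell^3/2}\,\zeta^k$ and $b^k=\one\{U^k<\exp G^k\}$. The $b^k$ are i.i.d.\ Bernoulli variables with mean $\alpha(\ell)$.

The variable $\zeta^2+\rho^2$ has the law $\chi^2_N$, and so does $\|u\|^2$ under $\pi_0^N$. By Lemma~\ref{lem:meas}, both $\zeta^2+\rho^2-N$ and $\|u\|^2-N$ are therefore $\OO(\sqrt N)$ in $L^2$ along the chain. Since $\delta^2\sqrt N\to0$ and $\delta^3N=\ell^3$, the second line of~\eqref{eq:q} shows that $q^N(x,\zeta,\rho)-G\to0$ in probability. By~\eqref{eq:coin}, the number $p_N=\EE|\beta^k-b^k|$, which does not depend on $k$, tends to zero.

Now $\tau_k=\delta\sum_{j<k}\beta^j$ and $hk\Delta t=\delta k\,\alpha(\ell)$, so
\[
\sigma_N\le\delta\sum_{j<n}|\beta^j-b^j|+\delta\max_{k\le n}\Bigl|\sum_{j<k}\bigl(b^j-\alpha(\ell)\bigr)\Bigr| .
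\]
The first term has mean at most $Sp_N$. By Kolmogorov's inequality for sums of independent variables, the second exceeds a given $\eps>0$ with probability at most $n\delta^2/\eps^2\le S\delta/\eps^2$. Hence $\sigma_N\to0$ in probability. Finally, \eqref{eq:coin} and Lemma~\ref{lem:Q} give
\[
|\EE\gamma^k-\alpha(\ell)|\le\EE|Q^N-q^N|+p_N\lesssim\delta+p_N\to0 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved the diffusion limit of~\cite{PST12} by realizing stationary MALA as a slightly perturbed Euler scheme whose clock stops at the predicted rejections. Each step advances the clock by $\ell\Delta t$ with probability close to $\alpha(\ell)$, and this is the origin of the speed $h(\ell)=\ell\alpha(\ell)$. The limiting Brownian motion is present from the start, so its law and its independence of the initial state need no proof.

Two limitations suggest further work.
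\begin{itemize}
\item Stationarity supplies the moment bounds, the concentration of $\|\C^{-1/2}x^k\|^2/N$ at one, and the smallness of $\C^{1/2}e^k$ in $\h^s$. In the transient regime of~\cite{CRR05,KOS18} these would have to be followed along the chain, and the clock would run at a varying rate.
\item The argument does not cover RWM. There the limiting drift is created by the correlation between the decision and the noise, which we have placed in the remainder. A pathwise proof of the theorem of~\cite{MPS12} would have to retain this term.
\end{itemize}

\end{document}
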